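\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{maintheorem}{Theorem}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CE}{\mathbb{CE}}
\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\len}{\mathit{len}}
\newcommand{\last}{\mathit{last}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\fail}{\mathit{fail}}
\newcommand{\quit}{\mathit{quit}}
\newcommand{\mup}{\mathit{up}}
\newcommand{\mstop}{\mathit{stop}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\Rd}{\mathrm{Rd}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
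\newcommand{\val}{\mathrm{val}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\CVaR}{\mathrm{CVaR}}
\newcommand{\one}{\mathbf{1}_{\Diamond\goal}}
\newcommand{\sched}{\mathfrak{S}}
\newcommand{\tsched}{\mathfrak{T}}
\newcommand{\usched}{\mathfrak{U}}
\newcommand{\eps}{\varepsilon}

\title{Approximating Conditional Expectations and Weight Distributions
in Markov Decision Processes in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating Conditional Expectations in Polynomial Time}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that optimal conditional expected rewards in finite Markov
decision processes can be approximated in polynomial time. The exact threshold
problem is PSPACE-hard for non-negative rewards and Positivity-hard for integer
weights, and the known algorithms take exponential time. We give
(i)~a fully polynomial-time approximation scheme for maximal and minimal
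conditional expectations with non-negative rewards,
(ii)~an extension to arbitrary integer weights, where the error is measured
against the peak of the accumulated weight, and
(iii)~an algorithm with the same kind of guarantee for conjunctions of
constraints on the distribution of the accumulated weight, in any fixed
dimension. The last result also covers partial expectations, the conditional
value-at-risk and percentile queries. All numbers are written in binary, so both
the weights and the expected length of a run may be exponential. The algorithms
solve a linear program that retains only the low-order moments of the flow
equations of the unfolded process.
\end{abstract}

\section{Introduction}

The classical stochastic shortest path problem asks for a scheduler of a Markov
decision process (MDP) that optimizes the expected weight accumulated before a
goal state is reached. It reduces to a linear program with one variable per
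state \cite{BerTsi91,Puterman}. Many questions in verification, however, depend
on more than this expectation:
\begin{enumerate}
\item[(Q1)] How large can the expected running time of a probabilistic program
  be, given that it terminates?
\item[(Q2)] What is the best expected balance of gains and losses, given that a
  task is completed?
\item[(Q3)] Can several probability bounds on the total cost and the total
  utility be met at once?
\end{enumerate}
Good decisions for such objectives depend on the weight accumulated so far. The
standard remedy is to unfold the MDP by storing this weight in the state, which
produces exponentially many states.

For (Q1), Baier, Klein, Kl\"uppelholz and Wunderlich \cite{BKKW17} gave an
exponential-time algorithm for MDPs with non-negative rewards and proved that
the threshold problem is PSPACE-hard. For cyclic MDPs, they left minimal
conditional expectations and negative weights to future work. With weights of
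both signs, as in (Q2), the optimum can be approximated in exponential time
\cite{PB19}, and the threshold problem is at least as hard as the Positivity
problem for linear recurrence sequences \cite{PB24}. These lower bounds concern
exact comparisons. They leave open whether a scheduler that is optimal up to one
percent can be found efficiently.

\begin{example}
\label{ex:walk}
Consider the following MDP $\cM[n]$. The initial state moves to $\goal$ or to
$s_1$, each with probability $\frac12$. State $s_1$ moves to $s_2$ with
probability $2^{-n}$. Otherwise it tosses a fair coin, collects weight $+1$ or
$-1$, and returns to $s_1$. In $s_2$ the scheduler chooses between $\goal$ and
$\fail$.

The weight $X$ on arrival in $s_2$ has mean $0$ and variance $\sigma^2=2^n-1$.
The maximal conditional expectation $c$ solves $\E(\max\{X-c,0\})=c$, and it is
optimal to choose $\goal$ iff $X\geqslant c$. Since $X/\sigma$ tends to a
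Laplace distribution, $c\approx\sigma/4$ for large $n$. So the unfolding needs
exponentially many weight values.

Rounding the weights does not help. If each step is rounded without bias to a
multiple of an integer $h$, the total rounding error has variance
$(h-1)\sigma^2$. Already for $h=2$ the error has the same order as the quantity
to be computed. The reason is that a run has about $\sigma^2$ steps, whose
weights almost cancel. \qed
\end{example}

We write $W$ for the weight accumulated when a run ends, and $W^*$ for its
\emph{peak}, the largest absolute value of the accumulated weight during the
run. The conditional expectation of a scheduler $\sched$ is
$\CE^{\sched}=\E^{\sched}(W\mid\Diamond\goal)$. Its supremum and infimum are
$\CE^{\max}$ and $\CE^{\min}$. Throughout, $\eps,\delta\in\,]0,1[$ are rational,
and Section~\ref{sec:prelim} gives the remaining notation. Finiteness of
$\CE^{\max}$ is decidable in polynomial time \cite{BKKW17,PB19}. We prove three
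theorems.

\begin{maintheorem}[Non-negative rewards]
\label{thm:fptas}
For MDPs with non-negative weights, the following are computable in time
polynomial in the size of the MDP and $1/\eps$:
\begin{enumerate}
\item[(a)] if $\CE^{\max}$ is finite, a scheduler $\sched$ and a number
  $\vartheta$ with
  $(1-\eps)\,\CE^{\max}\leqslant\vartheta\leqslant\CE^{\sched}$;
\item[(b)] a scheduler $\sched$ and a number $\vartheta$ with
  $\CE^{\sched}\leqslant\vartheta\leqslant(1+\eps)\,\CE^{\min}$.
\end{enumerate}
\end{maintheorem}

With weights of both signs, a relative approximation would reveal the sign of
$\CE^{\max}$, which is Positivity-hard to determine. We therefore measure the
error against the peak. For non-negative weights, $W^*=W$.

\begin{maintheorem}[Integer weights]
\label{thm:integer}
Given an MDP with integer weights and finite $\CE^{\max}$, one can compute a
scheduler $\sched$ and a number $\vartheta$ such that
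\[
  \CE^{\sched}\ \geqslant\ \vartheta\ \geqslant\
  \sup_{\tsched}\ \E^{\tsched}(W-\eps W^*\mid\Diamond\goal)\ -\ \delta
\]
in time polynomial in the size of the MDP, $1/\eps$ and $\log(1/\delta)$.
\end{maintheorem}

In Example~\ref{ex:walk}, Doob's inequality gives
$\E^{\tsched}(W^*\mid\Diamond\goal)\leqslant2\sigma$ for all $\tsched$. So the
relative error there is about $8\eps$ at most.

Both theorems follow from a result on the whole distribution of a vector
$W\in\Int^k$ of accumulated weights. A \emph{payoff function} $u$ assigns a
value in $[0,1]$ to the final state and the final weight of a run. Its
\emph{robust version} $u^{\eps}$ is the least payoff obtained by changing each
$W_i$ by at most $\eps W^*_i$.

\begin{maintheorem}[Weight distributions]
\label{thm:general}
Fix $k$. There is an algorithm whose input consists of an MDP with weights in
$\Int^k$, payoff functions $u_1,\ldots,u_m$, rational thresholds
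$\vartheta_1,\ldots,\vartheta_m$, a positive integer $H$ in binary, and
$\eps,\delta$. It runs in time polynomial in the input length and $1/\eps$, and
has the following properties.
\begin{enumerate}
\item[(a)] It either answers ``no'' or returns a scheduler $\sched$ with
  $\E^{\sched}(u_l)\geqslant\vartheta_l-\delta$ for all $l$.
\item[(b)] It returns a scheduler whenever some scheduler $\tsched$ with at most
  $H$ expected steps satisfies $\E^{\tsched}(u_l^{\eps})\geqslant\vartheta_l$
  for all $l$.
\end{enumerate}
\end{maintheorem}

If every scheduler terminates almost surely, then $H$ can be chosen so that (b)
covers all schedulers. The running time is polynomial in $\log(1/\delta)$, and
this is what allows us to condition on exponentially rare events. Unless
$\mathrm{P}=\mathrm{PSPACE}$, neither can $1/\eps$ be replaced by
$\log(1/\eps)$, nor $W^*$ by $|W|$ (Proposition~\ref{prop:hard}).

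Section~\ref{sec:lp} presents the algorithm for Theorem~\ref{thm:general}.
Section~\ref{sec:ce} derives Theorems~\ref{thm:fptas} and~\ref{thm:integer} and
treats further objectives. The proofs not given there are in the appendix.

\para{Related work.}
The closest results are those of \cite{BKKW17,PB19,PB24} described above. The
exponential-time scheme of Piribauer and Baier \cite{PB19} achieves a prescribed
absolute error. That task is PSPACE-hard, as one sees by scaling the weights in
the acyclic instances of \cite{BKKW17}. Optimal conditional \emph{probabilities}
are computable in polynomial time \cite{BKKM14}. For non-negative weights,
exponential-time algorithms are known for partial expectations \cite{CFKPS13},
quantiles and cost problems \cite{UB13,HK15}, percentile queries \cite{RRS17}
and the conditional value-at-risk \cite{Megg22}. For integer weights, the exact
problems are Positivity-hard \cite{PB24}, and percentile queries with several
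weight functions are undecidable \cite{RRS17}.

Approximation schemes for stochastic dynamic programs \cite{Halman14} take time
polynomial in the number of stages, which is exponential here. Distributional
value iteration rounds in every step \cite{Rowland18} and so meets the problem
of Example~\ref{ex:walk}. Randomized counters \cite{Morris78} can track long
sums, but their accuracy relies on the absence of cancellation.

Our method combines several known ideas. Testing flow equations against a few
basis functions is the principle of approximate linear programming
\cite{SS85,dFVR03} and of moment relaxations in control \cite{HRS01,LHPT08}.
Smoothing by convolution is a standard tool for error bounds for Bellman
equations \cite{Krylov00}. Lemma~\ref{lem:round} is a known property of dithered
quantizers \cite{GS93}, and our smoothing kernel is a truncation of Landau's
\cite{Landau08}. The preprocessing in Section~\ref{sec:ce} adapts the treatment
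of end components and critical schedulers in \cite{BKKW17,BBDGS18,PB19}. The new
point is that polynomially many moments per order of magnitude suffice even for
runs of exponential length, and that a scheduler can be recovered from them.

\section{Preliminaries}
\label{sec:prelim}

An \emph{MDP} is a tuple $\cM=(S,\Act,P,\sinit,\wgt)$ with finite sets of states
and actions, rational transition probabilities $P(s,\alpha,s')$, an initial
state, and weights $\wgt:S\times\Act\to\Int^k$. All numbers are written in
binary. $\Act(s)$ is the set of actions enabled in $s$, and $s$ is a \emph{trap}
if $\Act(s)=\varnothing$. An \emph{end component} is a strongly connected
sub-MDP in which every state has an action. See \cite{Puterman} for background.

A \emph{run} is a path from $\sinit$ that is infinite or ends in a trap. Its
number of steps is $\len$. For a finite run, $\last$ is its last state, $W$ is
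the sum of its weights, and $W^*_i$ is the maximum of $|\wgt_i(\pi)|$ over its
prefixes $\pi$. Absolute values and inequalities of vectors are meant
componentwise. We write $x^+=\max\{x,0\}$.

\emph{Schedulers} may be randomized and history-dependent. We write
$\Pr^{\sched}$ and $\E^{\sched}$ for probability and expectation under $\sched$.
A randomized procedure that chooses actions using a private memory induces a
scheduler with the same distribution on runs. To \emph{compute} a scheduler
means to compute such a procedure, with polynomially many bits of memory and
polynomial expected time per step.

An MDP is \emph{terminating} if it has no end component. Suppose that it has $n$
states and least positive transition probability $p$. Then a trap is reached
within $n$ steps with probability at least $p^n$, from every state and under
every scheduler. With $H=\lceil n/p^n\rceil$, all schedulers therefore satisfy
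\begin{equation}
\label{eq:len}
  \E(\len)\leqslant H \qquad\text{and}\qquad \E(\len^2)\leqslant 2H^2 .
\end{equation}
The second bound uses $\len^2\leqslant2\sum_{i<\len}(\len-i)$.

A \emph{payoff function} $u$ maps pairs $(t,r)$ of a trap and a vector in
$\Int^k$ to rationals in $[0,1]$. We assume that the minimum of $u(t,\cdot)$
over a given box is computable in polynomial time. This holds for indicator
functions of boxes, and for polynomial-time computable functions that are
monotone in each coordinate. On finite runs we define the random variables
\[
  u=u(\last,W)\qquad\text{and}\qquad
  u^{\eps}=\min\{\,u(\last,r): r\in\Int^k,\ |r-W|\leqslant\eps W^*\,\}.
\]
Both are $0$ on infinite runs.

For conditional expectations, $k=1$ and $\goal\neq\sinit$ is a trap that is
reachable from $\sinit$. Suprema and infima range over the schedulers with
$\Pr(\Diamond\goal)>0$ for which the expectation in question exists in
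$[-\infty,\infty]$. In \cite{BKKW17} the target and the condition may be
different sets of states. Section~3 of that paper reduces this version of the
maximization problem to ours in polynomial time.

\section{Moment program and threshold algorithm}
\label{sec:lp}

In the unfolded MDP, the expected numbers of visits satisfy one flow equation
for each pair of a state and a weight. We group the visits by the order of
magnitude of the peak so far. Within each group we use a coarse grid, and we
require only that inflow and outflow have the same moments up to a degree $d$.
The scheduler built from a solution perturbs its weight counter when the order
of magnitude changes, and at no other step. For this reason its error does not
grow with the length of a run.

\para{Parameters.}
Let $w\geqslant1$ be an integer bound on all $|\wgt_i(s,\alpha)|$. Put
\[
  J=\lceil\log_2(2Hw/\delta)\rceil,\qquad
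  \eta=1/\lceil 12(kJ+1)/\eps\rceil,\qquad
  L=H+kJ+1 .
\]
Let $d$ be the least positive even number such that, with $N=(d+1)/\eta$,
\begin{equation}
\label{eq:d}
  (11\cdot2^JN)^k\cdot(1-\eta^2/100)^{d/2}\ \leqslant\ \frac{\delta}{4L}.
\end{equation}
For fixed $k$ we have $d=\mathcal{O}(\eta^{-2}(J+\log(1/\eta)))$. So $J$, $d$
and $N$ are polynomial in the input length and $1/\eps$.

A \emph{level} is a vector $j\in\{0,\ldots,J\}^k$, and $2^j$ stands for
$(2^{j_1},\ldots,2^{j_k})$. For $\ell\in\{0,\ldots,J\}$ let
$\Delta_\ell=2^\ell/N$. The \emph{grid} of level $j$ is
\[
  G_j=\{\,y\in\Delta_{j_1}\Int\times\cdots\times\Delta_{j_k}\Int :
  |y|\leqslant2\cdot2^j\,\}.
\]
It has $(4N+1)^k$ points and lies in the lattice $\Lambda=\frac1N\Int^k$.

\para{Rounding.}
Let $U_0,\ldots,U_d$ be independent and uniform on $[0,1[$. For $x\in\Real$ put
\[
  \rd_\ell(x)=\Delta_\ell\cdot
  \bigl\lfloor x/\Delta_\ell+U_0+\cdots+U_d\bigr\rfloor .
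\]
Each application of $\rd_\ell$ uses fresh random variables. The first $d$
moments of the rounding error do not depend on $x$:

\begin{lemma}[cf.\ \cite{GS93}]
\label{lem:round}
We have $|\rd_\ell(x)-x|\leqslant\eta2^\ell$. There is a bounded random variable
$Z_\ell$ such that $\E\,\varphi(\rd_\ell(x))=\E\,\varphi(x+Z_\ell)$ for all
$x\in\Real$ and all polynomials $\varphi$ of degree at most $d$.
\end{lemma}

\para{The linear program.}
A \emph{configuration} is a triple $(j,s,y)$ of a level, a state and a point of
$\Lambda$. The initial configuration is $(0,\sinit,y^0)$, where the coordinates
of $y^0$ are independent copies of $\rd_0(0)$. The following \emph{moves} are
available in $(j,s,y)$.
\begin{itemize}
\item An action $\alpha\in\Act(s)$ with $|\wgt(s,\alpha)|\leqslant2\cdot2^j$. It
  leads to $(j,s',y+\wgt(s,\alpha))$ with probability $P(s,\alpha,s')$.
\item The move $\mup_i$, if $j_i<J$. It replaces $y_i$ by $\rd_{j_i+1}(y_i)$ and
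  then increases $j_i$ by one.
\item The move $\mstop$, which has no successor.
\end{itemize}
There is a variable $x(j,s,\mu,y)\geqslant0$ for every level $j$, state $s$,
available move $\mu$ and grid point $y\in G_j$. We read it as the expected
number of times that $\mu$ is made in $(j,s,y)$. For $y\in\Lambda$ let
\begin{align*}
  \Out_{j,s}(y)&=\textstyle\sum_\mu x(j,s,\mu,y)
     \qquad\text{(zero if $y\notin G_j$),}\\
  \In_{j,s}(y)&=\Pr\bigl(\text{the initial configuration is }(j,s,y)\bigr)\\
    &\quad+\sum_{j',s',\mu,y'}x(j',s',\mu,y')\cdot
     \Pr\bigl(\mu\text{ leads from }(j',s',y')\text{ to }(j,s,y)\bigr).
\end{align*}
Both functions vanish unless $|y|\leqslant4\cdot2^j$. Actions do not round, so
$\In_{j,s}$ is in general not supported on the grid. For a trap $t$ and
$y\in G_j$ we define a box and a \emph{score} by
\[
  B(j,y)=\{r\in\Int^k:|r-y|\leqslant\tfrac{\eps}{4}2^j\},\qquad
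  c_l(j,t,y)=\min_{r\in B(j,y)}u_l(t,r).
\]
The score is $0$ if the box is empty, and also in states that are not traps. The
\emph{moment program} consists of the following constraints.
\begin{enumerate}
\item[(M1)] The sum of all variables is at most $L$.
\item[(M2)] For all $j$ and $s$, and every monomial $\varphi$ of degree at most
  $d$ in each of the $k$ variables:
  $\sum_y\Out_{j,s}(y)\,\varphi(y)=\sum_y\In_{j,s}(y)\,\varphi(y)$.
\item[(M3)] For all $l$:
  $\sum_{j,s,y}x(j,s,\mstop,y)\,c_l(j,s,y)\geqslant\vartheta_l-\delta/2$.
\end{enumerate}

\begin{proposition}[Completeness]
\label{prop:complete}
Suppose that some scheduler $\tsched$ satisfies $\E^{\tsched}(\len)\leqslant H$
and $\E^{\tsched}(u_l^\eps)\geqslant\vartheta_l$ for all $l$. Then the moment
program has a solution.
\end{proposition}

\para{Construction of a scheduler.}
A solution of the moment program need not be a flow. After smoothing, however,
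it is one up to an exponentially small error. For a level $j$ put
\[
  \kappa_j(z)=\prod_{i=1}^k
     \Bigl(1-\Bigl(\frac{z_i}{10\cdot2^{j_i}}\Bigr)^{2}\Bigr)^{d/2}.
\]
Let $K_j$ be the probability distribution on
$\{z\in\Lambda:|z|\leqslant\eta2^j\}$ that is proportional to $\kappa_j$. We
write $(e*K_j)(v)=\sum_ye(y)K_j(v-y)$ and $\|e\|=\sum_y|e(y)|$.

\begin{lemma}
\label{lem:smooth}
Let $e:\Lambda\to\Real$ vanish unless $|y|\leqslant4\cdot2^j$. Suppose that
$\sum_ye(y)\varphi(y)=0$ for all polynomials $\varphi$ of degree at most $d$ in
each variable. Then $\|e*K_j\|\leqslant\frac{\delta}{4L}\|e\|$.
\end{lemma}

Given a solution $x$, the scheduler $\sched_x$ stores a level $j$ and a point
$v\in\Lambda$, which is a perturbed copy of the accumulated weight. Initially
$j=0$ and $v=y^0+z$, with $z$ drawn from $K_0$. In state $s$ it draws a pair
$(\mu,y)$ with probability proportional to
\begin{equation}
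\label{eq:draw}
  x(j,s,\mu,y)\cdot K_j(v-y)
\end{equation}
and proceeds as follows.
\begin{itemize}
\item If $\mu$ is an action, it plays $\mu$ and adds $\wgt(s,\mu)$ to $v$.
\item If $\mu=\mup_i$, it applies this move to $(j,s,y)$ and obtains
  $(j',s,y')$. It sets $j:=j'$ and $v:=y'+z$, with $z$ drawn from $K_{j'}$. Then
  it draws a new pair.
\item If $\mu=\mstop$, or if all the numbers \eqref{eq:draw} are zero, it plays
  arbitrarily from then on.
\end{itemize}

\begin{proposition}[Soundness]
\label{prop:sound}
If $x$ solves the moment program, then
$\E^{\sched_x}(u_l)\geqslant\vartheta_l-\delta$ for all $l$.
\end{proposition}

\para{Threshold algorithm.}
The algorithm solves the moment program. It answers ``no'' if the program is
infeasible, and otherwise returns $\sched_x$ for a solution $x$.
Propositions~\ref{prop:sound} and~\ref{prop:complete} give parts (a) and (b) of
Theorem~\ref{thm:general}.

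It remains to bound the running time. The program has at most
$(J+1)^k|S|(|\Act|+k+1)(4N+1)^k$ variables and $(J+1)^k|S|(d+1)^k+m+1$
constraints besides non-negativity. The rounding probabilities are obtained from
\[
  \Pr(U_0+\cdots+U_d\leqslant t)=
  \frac1{(d+1)!}\sum_{a=0}^{d+1}(-1)^a\binom{d+1}{a}\bigl((t-a)^+\bigr)^{d+1}.
\]
So all coefficients are rationals computable in polynomial time, and the program
can be solved exactly in polynomial time. The scheduler makes at most $kJ$ moves
$\mup_i$, and $|v|\leqslant5\cdot2^J$ holds throughout. It can sample each
coordinate of $K_j$ by bisection, because sums of a polynomial over an
arithmetic progression are computable in polynomial time by Faulhaber's formula.
This proves Theorem~\ref{thm:general}.

\section{Computing near-optimal schedulers}
\label{sec:ce}

Let $k=1$, and suppose that $\CE^{\max}$ is finite. We write
\[
  \val(\tsched)=\E^{\tsched}(W-\eps W^*\mid\Diamond\goal)
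  \qquad\text{and}\qquad \Phi=\sup_{\tsched}\val(\tsched).
\]

\para{Preprocessing.}
Theorem~\ref{thm:general} does not apply at once. Good schedulers might reach
the goal with arbitrarily small probability, and they might run for arbitrarily
long. Both problems can be removed at a small loss.

\begin{proposition}
\label{prop:pre}
In time polynomial in the size of $\cM$ and $\log(1/\delta)$ one can compute a
terminating MDP $\cN$ with traps $\goal$ and $\fail$, and rationals $B>0$ and
$q\in\,]0,1]$, with the following properties.
\begin{enumerate}
\item[(a)] From a scheduler for $\cN$ one can compute a scheduler for $\cM$ with
  the same conditional expectation.
\item[(b)] Let $\Psi$ be the supremum of $\val(\tsched)$ over the schedulers for
  $\cN$ with $\Pr^{\tsched}(\Diamond\goal)\geqslant q/2$. Then
  $\Psi\geqslant\max\{\Phi,-B\}-\delta/2$.
\end{enumerate}
\end{proposition}

\para{Bisection.}
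We now prove Theorem~\ref{thm:integer}. Let $w\geqslant1$ bound the absolute
weights of $\cN$, and let $H$ be as in \eqref{eq:len}. Put $\beta=\delta q/48$
and $R=8w^2H^2/\beta$, and let $\clip(r)$ be the point of $[-R,R]$ closest to
$r$. If a random variable $Y$ satisfies $|Y|\leqslant2w\cdot\len$, then
\eqref{eq:len} gives, under every scheduler,
\begin{equation}
\label{eq:clip}
  \E\,|Y-\clip(Y)|\ \leqslant\ \E(Y^2)/R\ \leqslant\ \beta .
\end{equation}
This applies to $W$ and to $W-\eps W^*$.

To \emph{test} a rational $\theta$, we run the threshold algorithm on $\cN$ with
\[
  u_1(\goal,r)=\clip(r)-\theta,\qquad u_2(\goal,r)=1,\qquad
  u_1(\fail,r)=u_2(\fail,r)=0,
\]
with thresholds $-\beta$ and $q/2$, and with additive error $\beta$. As $\cN$ is
terminating, $u_1$ can be rescaled affinely to $[0,1]$. The rescaled error still
has polynomially many bits. The test \emph{succeeds} if a scheduler is returned.
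It has two properties.
\begin{itemize}
\item If $\theta<\Psi$, the test succeeds. Indeed, some $\tsched$ has
  $\Pr^{\tsched}(\Diamond\goal)\geqslant q/2$ and
  $\E^{\tsched}((W-\eps W^*-\theta)\one)\geqslant0$. Since $\clip$ is monotone,
  \eqref{eq:clip} yields $\E^{\tsched}(u_1^\eps)\geqslant-\beta$.
\item If the test returns $\sched$, then $\CE^{\sched}\geqslant\theta-\delta/4$.
  Indeed, $\Pr^{\sched}(\Diamond\goal)\geqslant q/4$, and \eqref{eq:clip} yields
  $\E^{\sched}((W-\theta)\one)\geqslant-3\beta$. So
  $\CE^{\sched}\geqslant\theta-12\beta/q$.
\end{itemize}
We start with the interval $[a,b]=[-B-1,\,2wH/q]$. The test succeeds at $a$, and
$b\geqslant\Psi$. We test the midpoint. It replaces $a$ if the test succeeds,
and $b$ otherwise. This preserves both facts. After polynomially many rounds,
$b-a\leqslant\delta/4$. The scheduler $\sched$ returned for $a$ and the number
$\vartheta=a-\delta/4$ then satisfy
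\[
  \CE^{\sched}\ \geqslant\ \vartheta\ \geqslant\ \Psi-\delta/2\ \geqslant\
  \Phi-\delta .
\]
Proposition~\ref{prop:pre}(a) transfers $\sched$ to $\cM$, which proves
Theorem~\ref{thm:integer}.

\para{Non-negative rewards.}
Here $W^*=W$. Let $p$ be the least positive transition probability. If
$\CE^{\max}>0$, then some path to $\goal$ with at most $2|S|$ steps has positive
weight, and so $\CE^{\max}\geqslant p^{2|S|}$. We apply
Theorem~\ref{thm:integer} with $\eps/2$ and $\delta=\eps p^{2|S|}/2$, and
replace $\vartheta$ by $\vartheta^+$. This proves Theorem~\ref{thm:fptas}(a). In
particular, $\vartheta/(1-\eps)$ is an upper bound for $\CE^{\max}$. The general
upper bound of \cite{BKKW17} takes pseudo-polynomial time.

For part (b), let $c$ be the minimum of $\Pr^{\tsched}(W>0\mid\Diamond\goal)$.
If we record in the state whether a positive weight has been seen, then $1-c$ is
a maximal conditional reachability probability. So $c$ and a scheduler attaining
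it are computable in polynomial time \cite{BKKM14}. If $c=0$, that scheduler has
conditional expectation $0$ and is optimal. Otherwise
$\CE^{\min}\geqslant c>0$, and we apply Theorem~\ref{thm:integer} to the negated
weights, with $\eps/2$ and $\delta=\eps c/2$. This proves
Theorem~\ref{thm:fptas}(b).

\para{Further objectives.}
For a rational $\rho\in\,]0,1[$, the conditional value-at-risk $\CVaR_\rho(Y)$
of a cost $Y$ is the mean of the largest $\rho$-fraction of its outcomes.

\begin{corollary}
\label{cor:more}
Let $\cM$ be a terminating MDP with integer weights. For each of the following
guarantees, a scheduler $\sched$ meeting it is computable in time polynomial in
the input length and $1/\eps$.
\begin{enumerate}
\item[(a)] Partial expectation ($k=1$):
  $\E^{\sched}(W\one)\geqslant
   \sup_{\tsched}\E^{\tsched}((W-\eps W^*)\one)-\delta$.
\item[(b)] Conditional value-at-risk ($k=1$):
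  $\CVaR^{\sched}_\rho(W)\leqslant
   \inf_{\tsched}\CVaR^{\tsched}_\rho(W+\eps W^*)+\delta$.
\item[(c)] Percentile queries ($k$ fixed), given by sets $F_l$ of traps, vectors
  $b_l$ and probabilities $p_l$:
  $\Pr^{\sched}(\Diamond F_l\wedge W\leqslant b_l)\geqslant p_l-\delta$ for all
  $l$, provided that some $\tsched$ has
  $\Pr^{\tsched}(\Diamond F_l\wedge W+\eps W^*\leqslant b_l)\geqslant p_l$ for
  all $l$.
\end{enumerate}
\end{corollary}

For non-negative weights, (a) and (b) are approximations within a factor
$1\pm\eps$, up to the term $\delta$. Finally, the form of the guarantee in
Theorem~\ref{thm:general} is forced in two respects.

\begin{proposition}
\label{prop:hard}
Unless $\mathrm{P}=\mathrm{PSPACE}$, each of the following changes makes
Theorem~\ref{thm:general} false, already for acyclic MDPs and $k=m=1$:
(a)~requiring time polynomial in $\log(1/\eps)$ instead of $1/\eps$;
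(b)~replacing $W^*$ by $|W|$ in the definition of $u^\eps$.
\end{proposition}

\section{Conclusion}

The exponential cost of optimizing conditional expectations disappears once a
small error relative to the accumulated weight is accepted. This remains true
for weights of both signs, and for general constraints on the distribution of a
fixed number of weights. The reason is that the flow equations commute with
shifts of the weight. A flow can therefore be smoothed once for each order of
magnitude, and the smoothed flow is determined to exponential precision by
polynomially many moments.

The results do not concern the exact threshold problems. For weights of both
signs they give no relative approximation, since the peak can be much larger
than the optimum. We have not optimized the degree of the polynomials or
implemented the algorithm. The proofs use the linearity of the flow equations,
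and it would be interesting to know whether they extend to two-player games.

\appendix
\section*{Appendix}

Appendix~\ref{app:lemmas} proves the two lemmas of Section~\ref{sec:lp}, and
Appendix~\ref{app:lp} proves the correctness of the moment program.
Appendix~\ref{app:pre} describes the preprocessing. Appendix~\ref{app:more}
proves Corollary~\ref{cor:more} and Proposition~\ref{prop:hard}.

\section{Rounding and smoothing}
\label{app:lemmas}

\begin{proof}[of Lemma~\ref{lem:round}]
The rounding error is at most $(d+1)\Delta_\ell=\eta2^\ell$ in absolute value.
Let $T=x/\Delta_\ell+U_0+\cdots+U_d$, and let $\{T\}$ be its fractional part.
There are polynomials $\psi_a$ with
$\varphi(\Delta_\ell(t-f))=\sum_{a=0}^dt^a\psi_a(f)$ for all $t$ and $f$. Hence
\[
  \varphi(\rd_\ell(x))=\sum_{a=0}^dT^a\psi_a(\{T\}).
\]
Expand $T^a$ as a polynomial in $U_0,\ldots,U_d$. Since $a\leqslant d$, each of
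its monomials $M$ omits some $U_i$. Given all variables other than $U_i$, the
value $\{T\}$ is uniform on $[0,1[$. So
$\E(M\,\psi_a(\{T\}))=\E(M\,\psi_a(U))$, where $U$ is a further independent
uniform variable. Summing up gives
$\E\,\varphi(\rd_\ell(x))=\E\,\varphi(\Delta_\ell(T-U))$. The claim holds with
$Z_\ell=\Delta_\ell(U_0+\cdots+U_d-U)$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:smooth}]
Let $C=\{z\in\Lambda:|z|\leqslant\eta2^j\}$ and $\nu=\sum_{z\in C}\kappa_j(z)$.
Then $\nu\geqslant\kappa_j(0)=1$. The function $e*K_j$ vanishes unless
$|v|\leqslant5\cdot2^j$, and there are at most $(11\cdot2^JN)^k$ such points
$v\in\Lambda$. Fix one of them.

The map $y\mapsto\kappa_j(v-y)$ is a polynomial of degree $d$ in each variable.
So $\sum_ye(y)\kappa_j(v-y)=0$, and therefore
\[
  \nu\cdot(e*K_j)(v)\ =\sum_{y:\,v-y\in C}e(y)\kappa_j(v-y)
  \ =\ -\sum_{y:\,v-y\notin C}e(y)\kappa_j(v-y).
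\]
If $e(y)\neq0$, then $|v-y|\leqslant9\cdot2^j$, so all $k$ factors of
$\kappa_j(v-y)$ lie in $[0,1]$. If also $v-y\notin C$, one of them is at most
$(1-\eta^2/100)^{d/2}$. Hence
$|(e*K_j)(v)|\leqslant(1-\eta^2/100)^{d/2}\|e\|$. Summing over $v$ and using
\eqref{eq:d} proves the claim. \qed
\end{proof}

\section{Correctness of the moment program}
\label{app:lp}

\begin{proof}[of Proposition~\ref{prop:complete}]
We first attach levels to the runs of $\tsched$, without any rounding. The
resulting process has configurations $(j,s,r)$, where $r$ is the exact
accumulated weight. It starts in $(0,\sinit,0)$. In a trap it makes the move
$\mstop$. In any other state, let $\alpha$ be the action drawn by $\tsched$, and
let $r'=r+\wgt(s,\alpha)$. If some $|r'_i|$ exceeds $2^J$, the process makes the
move $\mstop$. Otherwise it makes as few moves $\mup_i$ as are needed for
$|r'|\leqslant2^j$, leaving $r$ unchanged, and then plays $\alpha$.

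The invariant $|r|\leqslant2^j$ holds. Hence
$|\wgt(s,\alpha)|\leqslant2\cdot2^j$ when $\alpha$ is played, so $\alpha$ is an
available move. Let $\xi(j,s,\mu,r)$ be the expected number of times that $\mu$
is made in $(j,s,r)$. A run gives rise to at most $\len+kJ+1$ moves, so these
numbers sum to at most $L$.

Let $\Rd_j(r)$ be the random vector whose $i$-th coordinate is obtained from
$r_i$ by applying $\rd_0,\rd_1,\ldots,\rd_{j_i}$ in this order. By
Lemma~\ref{lem:round},
\begin{equation}
\label{eq:cascade}
  |\Rd_j(r)-r|\ \leqslant\ 2\eta2^j\ \leqslant\ \tfrac\eps4\,2^j .
\end{equation}
In particular, $\Rd_j(r)\in G_j$ if $|r|\leqslant2^j$. We define
\[
  x(j,s,\mu,y)=\sum_r\xi(j,s,\mu,r)\cdot\Pr(\Rd_j(r)=y).
\]
This satisfies (M1).

\smallskip\noindent\emph{Constraint (M2).}
If a univariate polynomial $\varphi$ has degree at most $d$, then so does
$t\mapsto\E\,\varphi(t+Z_\ell)$. We can therefore apply Lemma~\ref{lem:round}
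repeatedly, and independently in each coordinate. This gives a random vector $Z$
that depends only on $j$, with $\E\,\varphi(\Rd_j(r))=\E\,\varphi(r+Z)$ for all
$r$ and all polynomials $\varphi$ of degree at most $d$ in each variable. Fix
such a $\varphi$, and put $\varphi_j(r)=\E\,\varphi(\Rd_j(r))$. Applying the
identity to $\varphi(\cdot+a)$ and to $\varphi$ gives
\begin{equation}
\label{eq:shift}
  \E\,\varphi(\Rd_j(r)+a)=\E\,\varphi(r+a+Z)=\varphi_j(r+a)
  \qquad\text{for all }a\in\Int^k .
\end{equation}
The left side of (M2) equals $\sum_{\mu,r}\xi(j,s,\mu,r)\varphi_j(r)$. The right
side has three kinds of terms.
\begin{itemize}
\item If $(j,s)=(0,\sinit)$, the initial configuration contributes
  $\varphi_0(0)$.
\item By \eqref{eq:shift}, an action $\alpha$ of a state $s'$ contributes
  $\sum_r\xi(j,s',\alpha,r)\,P(s',\alpha,s)\,\varphi_j(r+\wgt(s',\alpha))$.
\item A move $\mup_i$ from level $j'$ to level $j$ turns $\Rd_{j'}(r)$ into
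  $\Rd_j(r)$. It contributes $\sum_r\xi(j',s,\mup_i,r)\,\varphi_j(r)$.
\end{itemize}
So on the right, the coefficient of $\varphi_j(r)$ is the expected number of
arrivals in $(j,s,r)$. On the left it is the expected number of moves made
there. These numbers are equal.

\smallskip\noindent\emph{Constraint (M3).}
Suppose that the process stops in a trap, in configuration $(j,t,W)$. Then
$2^{j_i}\leqslant\max\{1,2W^*_i\}$ for all $i$. Let $y=\Rd_j(W)$. By
\eqref{eq:cascade}, the box $B(j,y)$ contains $W$, and each of its points $r$
satisfies
\[
  |r_i-W_i|\ \leqslant\ \tfrac\eps2\,2^{j_i}\ \leqslant\
  \max\{\tfrac\eps2,\ \eps W_i^*\}.
\]
As $r_i-W_i$ is an integer, $|r-W|\leqslant\eps W^*$ follows. Hence
$c_l(j,t,y)\geqslant u_l^\eps$. The process stops outside a trap only if
$w\cdot\len>2^J$. By Markov's inequality, this has probability at most
$wH/2^J\leqslant\delta/2$. So the left side of (M3) is at least
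$\E^{\tsched}(u_l^\eps)-\delta/2$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:sound}]
For the analysis, we let $\sched_x$ continue to draw pairs $(\mu,y)$ in a trap.
Its draws then define a Markov chain on the configurations $(j,s,v)$. The chain
ends when $\mstop$ is drawn or all the numbers \eqref{eq:draw} vanish. Let
$\iota$ be its initial distribution and $Q$ its substochastic transition matrix.
Fix $l$. The \emph{final score} is $c_l(j,s,y)$ if the chain ends by drawing
$(\mstop,y)$ in $(j,s,v)$, and $0$ otherwise.

\smallskip\noindent\emph{The payoff is at least the final score.}
Let $r$ be the exact accumulated weight. Initially $|v_i-r_i|\leqslant2\eta$ for
all $i$. Actions do not change $v-r$. A move $\mup_i$ to level $j'$ passes from
$v$ to $y$, then to $y'$, and then to the new $v$. So it changes $v$ by at most
$3\eta2^{j'}$. There are at most $kJ$ such moves, and levels never decrease.
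Every point $y$ drawn at level $j$ therefore satisfies
\[
  |y-r|\ \leqslant\ |y-v|+|v-r|\ \leqslant\ (3kJ+3)\,\eta2^j\ \leqslant\
  \tfrac\eps4\,2^j .
\]
If $(\mstop,y)$ is drawn in a trap $t$, this shows $W\in B(j,y)$, and thus
$u_l(t,W)\geqslant c_l(j,t,y)$. In all other cases the final score is $0$.

\smallskip\noindent\emph{The smoothed solution is almost a flow.}
Let $F(j,s,v)=(\Out_{j,s}*K_j)(v)$. This is the sum of the numbers
\eqref{eq:draw}, and $F$ has finite support. We claim that
\begin{equation}
\label{eq:flow}
  (\iota+FQ)(j,s,\cdot)=\In_{j,s}*K_j \qquad\text{for all $j$ and $s$.}
\end{equation}
By definition, $\iota$ is the initial term of $\In_{0,\sinit}$ convolved with
$K_0$. In $FQ$, the mass that draws $(\mu,y)$ in $(j,s,v)$ is
$x(j,s,\mu,y)K_j(v-y)$. If $\mu$ is an action of weight $a$, the resulting mass
in $(j,s',v')$ is
\[
  x(j,s,\mu,y)\cdot P(s,\mu,s')\cdot K_j(v'-(y+a)).
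\]
If $\mu=\mup_i$, the successor does not depend on $v$, and $\sum_vK_j(v-y)=1$.
So the resulting mass in $(j',s,v')$ is
\[
  x(j,s,\mu,y)\cdot\sum_{y'}\Pr(\mu\text{ leads from }y\text{ to }y')\cdot  K_{j'}(v'-y').
\]
These are exactly the terms on the right side of \eqref{eq:flow}.

Let $D=F-FQ-\iota$. By \eqref{eq:flow},
$D(j,s,\cdot)=(\Out_{j,s}-\In_{j,s})*K_j$. Constraint (M2) allows us to apply
Lemma~\ref{lem:smooth}. For $\varphi=1$ it also gives
$\|\In_{j,s}\|=\|\Out_{j,s}\|$. Together with (M1), we obtain
\[
  \|D\|\ \leqslant\ \frac{\delta}{4L}\sum_{j,s}2\,\|\Out_{j,s}\|\ \leqslant\
  \frac\delta2 .
\]

\noindent\emph{The expected final score.}
For each configuration, let $V$ be the expected final score when the chain
starts there, and let $b$ be the part of it that is due to the first draw. Then
$0\leqslant V\leqslant1$ and $V=b+QV$. The product $Fb$ is the left side of
(M3). Hence
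\[
  \vartheta_l-\delta/2\ \leqslant\ Fb\ =\ (F-FQ)V\ =\ \iota V+DV\ \leqslant\
  \iota V+\delta/2 .
\]
By the first step,
$\E^{\sched_x}(u_l)\geqslant\iota V\geqslant\vartheta_l-\delta$. \qed
\end{proof}

\section{Preprocessing}
\label{app:pre}

This section proves Proposition~\ref{prop:pre}. We remove the unreachable
states, and merge the states that cannot reach $\goal$ into a trap $\fail$. Let
$S_0$ be the set of states from which some scheduler avoids $\goal$ almost
surely. It contains $\fail$ and all states of end components. To each non-trap
state in $S_0$ we add an action $\quit$ of weight $0$ that leads to $\fail$. In
the original MDP, $\quit$ is realized by a memoryless scheduler that avoids
$\goal$. These changes affect neither $\CE^{\max}$ nor $\Phi$.

In each MDP below, $\usched$ is a memoryless scheduler that always chooses the
first action of a path to $\goal$ with fewest steps. It has finite expected
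length and reaches $\goal$ with positive probability from every state except
$\fail$.

\subsection{Removing end components of weight zero}

A \emph{stationary flow} is a non-zero, non-negative function $f$ on the enabled
state-action pairs such that
$\sum_\alpha f(s,\alpha)=\sum_{s',\alpha}f(s',\alpha)P(s',\alpha,s)$ for all
$s$. Its weight is $\sum_{s,\alpha}f(s,\alpha)\wgt(s,\alpha)$. Consider the
memoryless scheduler that chooses actions in proportion to $f$. The support of
$f$ is a disjoint union of recurrent classes of this scheduler, which we call
the \emph{components} of $f$. The restriction of $f$ to a component is again a
stationary flow.

\begin{lemma}
\label{lem:zero}
If a stationary flow has a single component and non-negative weight, then all
cycles of this component have weight $0$. In particular, no stationary flow has
positive weight.
\end{lemma}

\begin{proof}
Fix a state $s$ of the component. Under the scheduler of the flow, the weights
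of the successive excursions from $s$ are independent, identically distributed
and integrable. Their mean is a positive multiple of the weight of the flow.

Suppose that they are not almost surely $0$. Then their partial sums are almost
surely unbounded from above. This follows from the strong law of large numbers
if the mean is positive, and from the Chung--Fuchs theorem if it is zero. Let
$\tsched_a$ try to follow a fixed path from $\sinit$ to $s$, and switch to
$\usched$ if the run deviates. Once in $s$, it makes excursions until the
accumulated weight exceeds $a$, and then switches to $\usched$. The probability
of $\Diamond\goal$ does not depend on $a$, while $\E^{\tsched_a}(W\one)$ tends
to infinity with $a$. This contradicts the finiteness of $\CE^{\max}$.

So all cycles through $s$ have weight $0$. Since $s$ was arbitrary, the lemma
follows. \qed
\end{proof}

Let $\mathcal{Z}$ be the set of pairs that lie in the support of some stationary
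flow of weight $0$. It is computable with one linear program per pair. A sum of
such flows has support $\mathcal{Z}$ and weight $0$. By Lemma~\ref{lem:zero},
each of its components has weight $0$ and contains only cycles of weight $0$. So
all paths from $s$ to $s'$ within one component have the same weight
$\omega(s,s')$.

The MDP $\cM_1$ is obtained as follows. For each state $s$ of such a component,
we replace its actions by the pairs $(s',\alpha)\notin\mathcal{Z}$ with $s'$ in
the same component. These include $(s,\quit)$. Action $(s',\alpha)$ has the
distribution $P(s',\alpha,\cdot)$ and the weight
$\omega(s,s')+\wgt(s',\alpha)$.

A scheduler for $\cM_1$ is realized in $\cM$ by walking randomly inside the
component until $s'$ is reached. Conversely, a scheduler for $\cM$ is mimicked
in $\cM_1$ by simulating it privately until it chooses a pair outside
$\mathcal{Z}$, and quitting if it never does. Both translations preserve the
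event $\Diamond\goal$ and the value of $W$ on it. So $\cM_1$ has the same set
$S_0$ and the same value $\CE^{\max}$. The second translation only skips
prefixes, and hence does not increase $W^*$. So the supremum of $\val$ in
$\cM_1$ is at least $\Phi$.

Every stationary flow of $\cM_1$ has negative weight. Indeed, adding the
expected numbers of steps of the random walks gives a stationary flow of $\cM$
with the same weight. Its support is not contained in $\mathcal{Z}$, so this
weight is not $0$. By Farkas' lemma, there are therefore $g>0$ and
$h:S\to\Real$ such that all state-action pairs of $\cM_1$ satisfy
\begin{equation}
\label{eq:potential}
  \wgt(s,\alpha)+g+\sum_{s'}P(s,\alpha,s')\,h(s')\ \leqslant\ h(s).
\end{equation}
We compute a rational solution with maximal $g\leqslant1$ by linear programming,
and put $\bar h=\max_s|h(s)|$.

\subsection{Bounding the probability of the goal}

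Let $\cM_1$ have $n$ states, least positive transition probability $p$, and
absolute weights at most $w\geqslant1$. Put
\[
  q=p^{2n}\qquad\text{and}\qquad B=2nw/q .
\]
Under $\usched$, the goal is reached with probability at least $p^n$, and
$\E(\len)\leqslant n/p^n$. So $\val(\usched)\geqslant-B$.

\begin{lemma}
\label{lem:azuma}
One can compute in polynomial time a number $A>0$ such that
$\E^{\tsched}(\len\cdot(W+B)^+\cdot\one)\leqslant A$ for all schedulers
$\tsched$ for $\cM_1$.
\end{lemma}

\begin{proof}
Let $s_a$ and $r_a$ be the state and the accumulated weight after $a$ steps. By
\eqref{eq:potential}, the sequence $Y_a=r_a+h(s_a)+ga$, stopped at time $\len$,
is a supermartingale. Its increments are bounded by $C=w+2\bar h+g$.

Let $a\geqslant a_0=2(B+2\bar h)/g$. If $\len=a$ and $W>-B$, then
$Y_a-Y_0\geqslant ga/2$. By Azuma's inequality, this has probability at most
$e^{-\lambda a}$, where $\lambda=g^2/(8C^2)$. For $\len=a$ we also have
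$\len\cdot(W+B)^+\leqslant(w+B)a^2$. Since
$\sum_{a\geqslant1}a^2e^{-\lambda a}\leqslant16/\lambda^3$, we can take
$A=(w+B)(a_0^3+16/\lambda^3)$. \qed
\end{proof}

Call an action \emph{safe} if all its successors lie in $S_0$. Call a scheduler
\emph{focused} if there are a path $\pi$ from $\sinit$ and an unsafe action
$\alpha$ with the following properties. The path $\pi$ uses only safe actions
and repeats no state. The scheduler tries to follow $\pi$ and then plays
$\alpha$. If the run deviates from $\pi$, it quits or is already in $\fail$.

From a state outside $S_0$, every scheduler reaches $\goal$ with probability at
least $p^{n-1}$, because the minimum is positive and is attained by a memoryless
deterministic scheduler. A focused scheduler reaches such a state with
probability at least $p^n$, along a path with at most $n$ steps. So it reaches
$\goal$ with probability at least $q$.

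\begin{lemma}
\label{lem:focus}
For every scheduler $\tsched$ for $\cM_1$ with $\val(\tsched)\geqslant-B$ there
is a focused scheduler $\tsched'$ with $\val(\tsched')\geqslant\val(\tsched)$.
\end{lemma}

\begin{proof}
Every run to $\goal$ contains an unsafe action. Partition these runs according
to the first unsafe action $\alpha$ and the path $\pi$ before it. Then
$\val(\tsched)$, which is finite, is a countable convex combination of the
conditional expectations of $W-\eps W^*$ on the parts. Choose a part
$(\pi,\alpha)$ where this expectation is at least $\val(\tsched)$. It is the
value of the scheduler that tries to follow $\pi$, quits on deviation, plays
$\alpha$, and then continues as $\tsched$ does after $\pi$ and $\alpha$.

The path $\pi$ contains no cycle of positive weight. Otherwise, repeating this
cycle within $\pi$ would give arbitrarily large conditional expectations.
Deleting a cycle of weight $-c\leqslant0$ from $\pi$, while keeping the
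continuation, increases $W$ by $c$ and $W^*$ by at most $c$. Since $\eps<1$, the
value does not decrease. Deleting all cycles gives $\tsched'$. \qed
\end{proof}

\subsection{Enforcing termination}

Let $\gamma=\min\{1/(2n),\,\delta q/(4A)\}$. The MDP $\cN$ arises from $\cM_1$
by changing the actions of the states in $S_0$. Each of them now leads to
$\fail$ with probability $\gamma$, and behaves as before with probability
$1-\gamma$. A scheduler for $\cN$ is realized in $\cM_1$ by quitting with
probability $\gamma$ in these states. This proves
Proposition~\ref{prop:pre}(a).

It also shows that the minimal probabilities of reaching $\goal$ are not smaller
in $\cN$ than in $\cM_1$. So all states of an end component of $\cN$ would lie
in $S_0$. There every action can lead to $\fail$. Hence $\cN$ is terminating.

For part (b), let $\tsched$ be a focused scheduler for $\cM_1$ with
$\theta=\val(\tsched)\geqslant-B$. In $\cN$ it reaches $\goal$ with probability
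at least $(1-\gamma)^nq\geqslant q/2$. Put $X=(W-\eps W^*-\theta)\one$. Then
$\E^{\tsched}_{\cM_1}(X)=0$ and $X\leqslant(W+B)^+\one$. In passing to $\cN$,
the probability of each run to $\goal$ is multiplied by a factor $\zeta$ with
$1-\gamma\cdot\len\leqslant\zeta\leqslant1$. By Lemma~\ref{lem:azuma},
\[
  \E^{\tsched}_{\cN}(X)\ =\ \E^{\tsched}_{\cM_1}(\zeta X)\ =\
  -\E^{\tsched}_{\cM_1}\bigl((1-\zeta)X\bigr)\ \geqslant\ -\gamma A .
\]
So the value of $\tsched$ in $\cN$ is at least
$\theta-2\gamma A/q\geqslant\theta-\delta/2$. By Lemma~\ref{lem:focus} and
$\val(\usched)\geqslant-B$, the supremum of these numbers $\theta$ is at least
$\max\{\Phi,-B\}$. This proves Proposition~\ref{prop:pre}(b).

\section{Further objectives and lower bounds}
\label{app:more}

\begin{proof}[of Corollary~\ref{cor:more}]
Part (c) is Theorem~\ref{thm:general} for indicator functions, with $H$ as in
\eqref{eq:len}.

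For (a) and (b), let $f(t,r)$ be computable in polynomial time, and monotone and
$1$-Lipschitz in $r$. By \eqref{eq:clip} with a suitable $\beta$, replacing $r$
by $\clip(r)$ changes the expectations of $f$ at $W$ and at $W\pm\eps W^*$ by at
most $\beta$. We rescale the clipped function to $[0,1]$ and bisect on the
threshold in Theorem~\ref{thm:general}, as in Section~\ref{sec:ce}. For
increasing $f$, this gives $\sched$ and $\vartheta$ with
\[
  \E^{\sched}f(\last,W)\ \geqslant\ \vartheta\ \geqslant\
  \sup_{\tsched}\ \E^{\tsched}f(\last,W-\eps W^*)-\delta .
\]
For decreasing $f$, the same holds with $W+\eps W^*$. Part (a) is the case
$f(\goal,r)=r$, with $f=0$ in all other traps.

For (b), let $\Gamma_Y(b)=b+\E((Y-b)^+)/\rho$. This function is convex with
slopes at most $1$. Its minimum is $\CVaR_\rho(Y)$, and its minimizers are the
$(1-\rho)$-quantiles of $Y$ \cite{RU02}. Let $\eps'=\eps/3$ and
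$\chi(b)=b+\eps'|b|$. We use a geometric grid of polynomially many rationals
that meets $[b,\chi(b)+\delta/2]$ whenever
$|b|\leqslant2wH/\min\{\rho,1-\rho\}$. For each grid point $b$ we apply the
procedure above to $f(t,r)=-(r-b)^+$, with $\eps'$ and $\rho\delta/2$. This
gives $\sched_b$ and $\vartheta_b$. We return the scheduler with the least value
of $b-\vartheta_b/\rho$, which is an upper bound for
$\CVaR_\rho^{\sched_b}(W)$.

Now fix $\tsched$, let $Y=W+\eps'W^*$, and let $b^*$ minimize $\Gamma_Y$. By
Markov's inequality, $|b^*|\leqslant2wH/\min\{\rho,1-\rho\}$. So there is a grid
point $b\in[b^*,\chi(b^*)+\delta/2]$, and
\[
  b-\vartheta_b/\rho\ \leqslant\ \Gamma_Y(b)+\delta/2\ \leqslant\
  \Gamma_Y(\chi(b^*))+\delta\ \leqslant\ \Gamma_{\chi(Y)}(\chi(b^*))+\delta .
\]
Since $\chi$ is strictly increasing, $\chi(b^*)$ is a $(1-\rho)$-quantile of
$\chi(Y)$. So the last term equals $\CVaR^{\tsched}_\rho(\chi(Y))+\delta$. The
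claim follows from $\chi(Y)\leqslant W+\eps W^*$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hard}]
Haase and Kiefer \cite{HK15} showed that the following problem is PSPACE-hard:
given an acyclic MDP with non-negative weights, $b\in\Nat$ and a rational
$\vartheta$, is $\max_{\tsched}\Pr^{\tsched}(W\leqslant b)\geqslant\vartheta$?
Both sides are multiples of $1/M$, where $M$ is the product of all denominators
in the input. Let $u$ be the indicator function of $r\leqslant b$, and let
$H=|S|$ and $\delta=1/(2M)$. If $u^\eps=u$ on all runs, an algorithm as in
Theorem~\ref{thm:general} returns a scheduler exactly on the positive instances.

For (a), take $\eps=1/(b+2)$. Then $\eps W^*<1$ whenever $W\leqslant b$, so
$u^\eps=u$. For (b), add an initial step of weight $-b$, replace the bound $b$
by $0$, and take $\eps=\frac12$. Changing $W$ by at most $|W|/2$ preserves its
sign, so again $u^\eps=u$. \qed
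\end{proof}

\renewcommand{\refname}{Additional reference}
\end{document}
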